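\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\tD}{\widetilde D}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Failure of Infinitesimal Torelli for Surfaces\\ with Ample Cotangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth complex projective surfaces with $q=0$ and $p_g=15$
which have very ample canonical bundle and ample cotangent bundle, and for
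which the infinitesimal Torelli theorem fails. They are \'etale quotients
of special subvarieties of Prym varieties, attached to plane sextics with
three collinear nodes. Bauer and Catanese asked which geometric properties
ensure the infinitesimal Torelli theorem when the canonical bundle is very
ample. Our surfaces show that ampleness of the cotangent bundle is not
enough. We also exhibit a four-dimensional family of surfaces with ample
cotangent bundle on which the period map is constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A smooth complex projective surface $X$ satisfies the \emph{infinitesimal
Torelli theorem} if the differential of its period map,
\begin{equation}
 H^1(X,T_X)\longrightarrow
 \operatorname{Hom}\bigl(H^0(X,K_X),H^1(X,\Omega^1_X)\bigr),
 \label{eq:period}
\end{equation}
is injective. For a curve of genus at least $3$, the analogous property
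holds exactly when the canonical bundle is very ample. For surfaces of
general type no such criterion is known.

Early counterexamples to Torelli statements had small geometric genus
\cite{Catanese79,Chakiris80}. Bauer and Catanese \cite{BauerCatanese04}
found surfaces isogenous to a product for which \eqref{eq:period} is not
injective, although the canonical map is birational. They asked which
geometric properties of a variety with very ample canonical bundle ensure
the infinitesimal Torelli theorem. Garra and Zucconi \cite{GarraZucconi08}
then gave irregular counterexamples with very ample canonical bundle. In
the positive direction, Reider studied irregular surfaces with globally
generated cotangent bundle \cite{Reider88}. He also studied regular
surfaces with very ample canonical bundle, in two preprints
\cite{Reider14,Reider18}, the second of which imposes further hypotheses.

On a curve the canonical and cotangent bundles coincide, so in dimension
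two it is natural to require positivity of both. Ampleness of $\Omega^1_X$
is a strong condition. It excludes rational and elliptic curves, and also
all surfaces isogenous to a product.

In this paper we show that it does not suffice. We construct surfaces $X$
such that
\begin{center}
\emph{$q(X)=0$, $K_X$ is very ample, $\Omega_X^1$ is ample, and
\eqref{eq:period} is not injective.}
\end{center}
To our knowledge, these are the first counterexamples with ample cotangent
bundle. This settles the question of Bauer and Catanese for this condition.
We do not give a condition which does suffice, and our surfaces are not
simply connected.

The construction uses the special subvarieties of Prym varieties introduced
by Welters \cite{Welters81} and Beauville \cite{Beauville82}. We take a
plane sextic, an \'etale double cover of its normalization, and a surface
$W$ parametrizing lifts of the line sections. The covering involution acts
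freely on $W$, and $X$ is the quotient. A character computation shows that
every holomorphic $2$-form on $X$ comes from the Prym variety. If the sextic
has three collinear nodes, its net of line sections moves to first order
while the curve stays fixed. This gives a class in the kernel of
\eqref{eq:period}. To prove the two positivity statements, we write the
sextic as the discriminant of a net of quadrics in $\PP^5$, following the
classical correspondence \cite{Beauville77}. The tangent planes of $W$ then
become lines on pencils of these quadrics.

Section \ref{sec:sextic} describes the net, the sextic and the double
cover. The surface $X$ is constructed in Subsection
\ref{subsec:construction}, and its holomorphic forms are computed in
Subsection \ref{subsec:forms}. Subsections \ref{subsec:canonical} and
\ref{subsec:cotangent} treat the canonical and cotangent bundles, and
Subsection \ref{subsec:torelli} gives the failure of infinitesimal Torelli.
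In Subsection \ref{subsec:family} we combine results of Debarre and Izadi
\cite{DebarreIzadi07} and of Kr\"amer and Weissauer
\cite{KramerWeissauer,Kramer} to obtain surfaces with ample cotangent bundle
whose period map has positive-dimensional fibres.

\subsubsection*{Notation}

We work over $\CC$. We write $C^{(6)}$ for the sixth symmetric product of a
curve $C$, and $\Gr(2,V)$ for the Grassmannian of two-dimensional subspaces
of $V$. A symmetric bilinear form $M$ on $V$ is also regarded as a map
$V\to V^*$. Its adjugate $\adj M$ and, if it exists, its inverse $M^{-1}$
are then forms on $V^*$.

\section{The plane sextic and its double cover}\label{sec:sextic}

\subsection{The net of quadrics}\label{subsec:net}

Let $V=V_1\oplus V_2\oplus V_3$ with $\dim V_i=2$, and let $q_i$ be a
non-degenerate symmetric form on $V_i$, extended by zero to $V$. The
components of $v\in V$ and $w\in V^*$ are denoted by $v_i$ and $w_i$. For a
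symmetric form $Q$ on $V$, consider the net
\[
 M(t)=t_0Q+t_1q_1+t_2q_2-(t_1+t_2)q_3,\qquad t\in\PP^2 .
\]
We identify points of $\PP^2$ with members of the net, and lines with
pencils. Let $n$ be the line $t_0=0$, and let $p_i\in n$ be the point where
the coefficient of $q_i$ vanishes. The kernel of $M(p_i)$ is $V_i$. Let
$F\subset\PP^2$ be the sextic $\det M=0$.

\begin{lemma}\label{lem:general}
For a general form $Q$ the following hold.
\begin{enumerate}
\item[(a)] The sextic $F$ is irreducible, and its only singularities are
nodes at $p_1,p_2,p_3$. The line $n$ is tangent to none of their branches.
\item[(b)] If a line $\ell$ contains no $p_i$, then $\det M|_\ell$ is not a
square.
\item[(c)] No two-dimensional subspace of $V$ is isotropic for all members
of the net.
\item[(d)] Let $v\ne0$ satisfy $q_i(v,v)=0$ for all $i$, and put $w=Qv$.
Then $q_i^{-1}(w_i,w_i)\neq0$ for some $i$, and there is no $i$ with
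$v_i=0$ and $w_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $n$, the determinant is a non-zero multiple of
$(t_1t_2(t_1+t_2))^2$. If $l_i$ is the coefficient of $q_i$, the tangent
cone of $F$ at $p_i$ is $\det(t_0Q|_{V_i}+l_iq_i)=0$. For general $Q$ this
is a pair of distinct lines, both different from $n$. On the affine plane
$t_0=1$, the map $(Q,t)\mapsto M(t)$ is smooth, and the hypersurface of
degenerate forms is smooth outside a subset of codimension $3$ in the space
of all forms. Thus $F\setminus n$ is smooth for general $Q$, by generic
smoothness. Finally, a reducible nodal sextic has at least five nodes.

(b) Such a line is spanned by a non-degenerate $P\in n$ and a form $Q+P'$
with $P'\in n$. The forms $Q'$ for which $\det(Q'+yP)$ is a square in
$\CC[y]$ make up a closed cone. This cone meets the six-dimensional space of
forms which are diagonal in a $P$-orthonormal basis in dimension $3$. Hence
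it has codimension at least $3$, while $\ell$ depends on two parameters.

(c) Choose coordinates with $q_i=x_iy_i$. A map $\CC^2\to V$ whose image is
isotropic for the pencil $n$ is given by six linear forms satisfying
$x_1y_1=x_2y_2=x_3y_3$. By unique factorization, these depend on six
parameters, whether or not the common product is zero. So the isotropic
planes of the pencil depend on at most two parameters, and each imposes
three conditions on $Q$.

(d) For fixed $v\neq0$, the map $Q\mapsto Qv$ is onto $V^*$. The points
$[v]$ under consideration form a union of planes in $\PP^5$, and the
equations $q_i^{-1}(w_i,w_i)=0$ are three conditions on $Q$. Those with
$v_i=0$ form a union of lines, and $w_i=0$ is two conditions.
\end{proof}

We fix such a form $Q$ for the rest of the construction.

\subsection{The double cover}\label{subsec:cover}

Let $\varphi\colon C\to F$ be the normalization and put
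$L=\varphi^*\OO(1)$. The curve $C$ has genus $7$, and $\varphi$ is an
immersion. The Poincar\'e residue defines a rational section $\varpi$ of
$K_C\otimes L^{-3}$, with no zeros and with simple poles at the six points
over the nodes. These points are also the zeros of $t_0$ on $C$, and these
zeros are simple. Hence $t_0\varpi$ gives an isomorphism $K_C\cong L^2$.

Three distinct points of $\PP^2$ impose independent conditions on conics.
Applying Riemann--Roch to a general fibre, we see that
\begin{equation}
 \text{$C$ has no non-constant rational function of degree at most $3$.}
 \label{eq:gonality}
\end{equation}
Clifford's theorem now gives $h^0(C,L)=3$, so $|L|$ is the dual plane. A
line cannot be tangent to both branches of a node. Together with Lemma
\ref{lem:general}(b), this shows that
\begin{equation}
 \text{no divisor of $|L|$ is twice an effective divisor.}
 \label{eq:tritangent}
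\end{equation}

The adjugate $\adj M$ has rank at most one along $F$, and it vanishes at the
nodes. Since
$\partial\det M/\partial t_j=\operatorname{tr}(\adj M\cdot\partial M/\partial t_j)$,
it is non-zero at smooth points and vanishes to order exactly one along each
branch of a node. Therefore $\adj M\cdot t_0\varpi^2$ is a section of
$\operatorname{Sym}^2V\otimes K_C^2$ which has rank one everywhere. Its
square roots form an \'etale double cover
\[
 \pi\colon\tC\longrightarrow C,
\]
with involution $\iota$ and associated $2$-torsion line bundle $\eta$. The
curve $\tC$ carries a $V$-valued holomorphic $1$-form $e$ such that
\begin{equation}
 e\otimes e=\adj M\cdot t_0\varpi^2,\qquad \iota^*e=-e,\qquad Me=0.
 \label{eq:e}
\end{equation}

Call a line \emph{transversal} if it meets $F$ in six distinct points. For
such a line $\ell$, choose affine coordinates $(y,s)$ with $\ell=\{s=0\}$,
in which these six points and the point $\ell\cap n$ are finite. On $\ell$
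write
\[
 M(y)=M_0+yM_1,\qquad f(y)=\det M(y),
\]
and let $y_1,\dots,y_6$ be the roots of $f$. Let $e_j\in V$ be the value of
$e/ds$ at a point of $\tC$ over $y_j$. At that point $\varpi=ds/f'(y_j)$, up
to a common constant which we ignore. The vectors $e_j$ lie in the kernels
of distinct members of the pencil, so they are mutually orthogonal for the
whole pencil. From \eqref{eq:e} and
$f'=\operatorname{tr}(\adj M\cdot M_1)$ we obtain
\begin{equation}
 M(y)(e_j,e_k)=\delta_{jk}\,\frac{t_0(y_j)}{f'(y_j)}\,(y-y_j).
 \label{eq:diagonal}
\end{equation}
Since $t_0(y_j)\ne0$, the $e_j$ form a basis of $V$.

\begin{lemma}\label{lem:eta}
The curve $\tC$ is connected and $H^0(C,L\otimes\eta)=0$. For every
$D\in|L|$, the form $e$ induces isomorphisms
\[
 V^*\cong H^0(C,K_C\otimes\eta)\cong H^0(D,K_C\otimes\eta|_D).
\]
\end{lemma}

\begin{proof}
We have just seen that the composite is bijective when $D$ is cut by a
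transversal line. The restriction $H^0(K_C)\to H^0(K_C|_D)$ has rank $4$, so
$\eta$ is non-trivial. Thus $h^0(K_C\otimes\eta)=6$ and both maps are
bijective for this $D$. The kernel of the second map is
$H^0(L\otimes\eta)$, which does not depend on $D$.
\end{proof}

\section{The surfaces}\label{sec:surfaces}

\subsection{Constructing the surface}\label{subsec:construction}

\noindent{\bf Step 1.}\newline
The norm map $\Nm\colon\tC^{(6)}\to C^{(6)}$ is finite and flat, so the
preimage of $|L|$ has pure dimension two. By \cite{Mumford71}, the fibres of
the norm map $\operatorname{Pic}^6(\tC)\to\operatorname{Pic}^6(C)$ have two
connected components, and replacing one point of a divisor by its conjugate
interchanges them. The preimage of $|L|$ splits accordingly into two open
and closed parts. Let $W$ be one of them, and let
\[
 h\colon W\longrightarrow|L|
\]
be the induced finite map, of degree $32$.

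The involution $\iota$ changes six points, so it preserves $W$. By
\eqref{eq:tritangent} it has no fixed point on $W$. We set
\[
 X=W/\langle\iota\rangle .
\]
Summing $e$ over the points of a divisor gives a $V$-valued $1$-form
$\theta$ on $\tC^{(6)}$, with $\iota^*\theta=-\theta$. It is the
differential of the Abel--Prym map.\\

\noindent{\bf Step 2.}\newline
We compute tangent spaces; the resulting smoothness criterion is due to
Welters \cite{Welters81}. For $D\in|L|$, the tangent space of $C^{(6)}$ at
$D$ is the space $E=H^0(\OO_D(D))$ of principal parts. Here a variation
$\dot g$ of a local equation $g$ of $D$ corresponds to $-\dot g/g$. For
$0\le G\le D$, let $E_G\subset E$ consist of the principal parts with poles
bounded by $G$. The tangent plane $\Lambda\subset E$ of $|L|$ consists of
the principal parts of global sections of $\OO_C(D)$. By
\eqref{eq:gonality},
\begin{equation}
 \Lambda\cap E_G=0\qquad\text{if }\deg G\le3.
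 \label{eq:poles}
\end{equation}

Let $\tD\in W$ lie over $D$. Write
\[
 \tD=\pi^*A+\widetilde B,\qquad D=2A+B,
\]
where $\widetilde B$ contains no pair of conjugate points. By
\eqref{eq:tritangent}, $\deg A\le2$. The divisor $A$ is not the preimage of
a node, since no line is tangent to both branches. So $A$ imposes
independent conditions on lines, and the space
$\Lambda_A=\Lambda\cap E_{D-A}$ has dimension $2-\deg A$.

Near each point of $D$, label the two sheets of $\pi$ by $+$ and $-$, so
that $\widetilde B$ lies on the sheets labelled $+$. A tangent vector to
$\tC^{(6)}$ at $\tD$ is then a pair $u=(u_+,u_-)\in E_{D-A}\times E_A$, and
\[
 d\Nm(u)=u_++u_-,\qquad \theta(u)=r(u_+-u_-).
\]
Here $r\colon E\to V$ is the sum of the residues against $e$ on the sheets
labelled $+$. It is an isomorphism by Lemma \ref{lem:eta}. Relabelling the
sheets at one point changes the sign of $r$ on the principal parts at that
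point. In particular, $r(E_G)$ does not depend on the labelling.

The vector $u$ is tangent to $W$ if and only if $\lambda=u_++u_-$ lies in
$\Lambda_A$. The Zariski tangent space of $W$ is therefore isomorphic to
$\Lambda_A\oplus E_A$, which has dimension two. Hence $W$ and $X$ are
smooth. Moreover $\theta(u)=r(\lambda-2u_-)$, so \eqref{eq:poles} shows that
$\theta$ maps $T_{\tD}W$ isomorphically onto the plane
\begin{equation}
 T(\tD)=r(\Lambda_A\oplus E_A)\subset V.
 \label{eq:tangent}
\end{equation}
Thus $\Omega^1_W$ is generated by the components of $\theta$. Since
$T(\iota\tD)=T(\tD)$, we obtain a Gauss map
\[
 \gamma\colon X\longrightarrow\Gr(2,V).
\]

\noindent{\bf Step 3.}\newline
We now relate the planes $T(\tD)$ to the net.

\begin{lemma}\label{lem:isotropic}
Let $\tD\in W$ lie over the line $\ell$, and let $v\in T(\tD)$ and
$M'\in\ell$. Then $M'(v,v)=0$. If $\ell$ contains no node and
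$P=\ell\cap n$, then also
\[
 P^{-1}(M'v,M'v)=0.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\ell$ is transversal. Take the $e_j$ in
\eqref{eq:diagonal} at the points of $\tD$. Then $v=\sum_j\lambda(y_j)e_j$
for a polynomial $\lambda$ of degree at most one. Since
$\sum_jy_j^k/f'(y_j)=0$ for $k\le4$, we have
\[
 M(y)(v,v)=\sum_j\frac{\lambda(y_j)^2\,t_0(y_j)\,(y-y_j)}{f'(y_j)}=0 .
\]
Similarly, by partial fractions,
\[
 M(y)^{-1}(M_1v,M_1v)
 =\sum_j\frac{\lambda(y_j)^2\,t_0(y_j)}{f'(y_j)(y-y_j)}
 =\frac{\lambda(y)^2\,t_0(y)}{f(y)} .
\]
This vanishes at the point $\ell\cap n$. Finally, if $M'=aM_1+bP$, then
\[
 P^{-1}(M'v,M'v)=a^2P^{-1}(M_1v,M_1v)+2ab\,M_1(v,v)+b^2P(v,v)=0.\qedhere
\]
\end{proof}

\subsection{Holomorphic forms}\label{subsec:forms}

For $\alpha\in V^*$, write $\theta_\alpha=\alpha\circ\theta$. The forms
$\theta_\alpha\wedge\theta_\beta$ are $\iota$-invariant, so they descend to
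$X$.

\begin{theorem}\label{thm:forms}
The surface $X$ is connected and $q(X)=0$. The map
$\bigwedge^2V^*\to H^0(X,K_X)$ is an isomorphism, so that $p_g(X)=15$.
\end{theorem}

\begin{proof}
Let $U\subset|L|$ be a small ball of transversal lines. Over $U$, choose
local lifts $\tilde x_1,\dots,\tilde x_6$ of the six intersection points
whose sum lies in $W$. The sheets of $W$ over $U$ are indexed by the
vectors $\varepsilon\in\{\pm1\}^6$ with $\prod_j\varepsilon_j=1$, where
$\varepsilon_j=-1$ means that $\tilde x_j$ is replaced by its conjugate. The
involution $\iota$ acts by $\varepsilon\mapsto-\varepsilon$. The group of
these vectors modulo $\pm1$ has order $16$, and its characters are $1$ and
the fifteen products $\varepsilon_j\varepsilon_k$ with $j<k$.

Let $\omega$ be a holomorphic $p$-form on $X$. On the sheet $\varepsilon$ it
can be written uniquely as
\[
 \omega_0+\sum_{j<k}\varepsilon_j\varepsilon_k\,\omega_{jk},
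\]
with forms $\omega_0,\omega_{jk}$ on $U$. The form $16\omega_0$ is the trace
of $\omega$ on $|L|\cong\PP^2$. Thus $\omega_0=0$ if $p>0$. If $p=0$, we
subtract a constant so that $\omega_0=0$.

Consider the correspondence
\[
 \{(\tilde x,\tilde x',\tD)\in\tC\times\tC\times W:
   \tilde x+\tilde x'\le\tD\}.
\]
It is generically finite of degree $8$ over $\tC\times\tC$. Pulling $\omega$
back to a resolution and taking the trace gives a holomorphic $p$-form
$\tau(\omega)$ on $\tC\times\tC$, invariant under the exchange of the
factors. At the point with coordinates the lifts of $x_j,x_k$ given by the
signs $\varepsilon_j,\varepsilon_k$, summing over the remaining signs gives
\[
 \tau(\omega)=8\,\varepsilon_j\varepsilon_k\,\omega_{jk}.
\]
Hence $\tau(\omega)=0$ implies $\omega=0$, and $\tau(\omega)$ changes sign
under $\iota$ on either factor.

Since $\tC$ is connected, there is no non-zero form with this last property
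for $p=0,1$. For $p=2$, Lemma \ref{lem:eta} identifies the space of such
forms which are invariant under the exchange with $\bigwedge^2V^*$. Thus
$p_g(X)\le15$. Writing $e_\alpha=\alpha\circ e$, we find
\[
 \tau(\theta_\alpha\wedge\theta_\beta)
 =8\,(\mathrm{pr}_1^*e_\alpha\wedge \mathrm{pr}_2^*e_\beta
     +\mathrm{pr}_2^*e_\alpha\wedge \mathrm{pr}_1^*e_\beta).
\]
So $\bigwedge^2V^*\to H^0(X,K_X)$ is injective, and hence bijective.
\end{proof}

\subsection{The canonical map}\label{subsec:canonical}

By Theorem \ref{thm:forms}, the canonical map of $X$ is $\gamma$ followed by
the Pl\"ucker embedding.

\begin{theorem}\label{thm:canonical}
The map $\gamma$ is a closed embedding. Thus $K_X$ is very ample.
\end{theorem}

\begin{proof}
Suppose that $\gamma$ is constant, with value $T$, on a subscheme
$Z\subset X$ of length two. By Lemma \ref{lem:general}(c), the restriction
map from the net to $\operatorname{Sym}^2T^*$ is non-zero. By Lemma
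\ref{lem:isotropic}, its kernel contains the family of pencils parametrized
by $Z$. That family is therefore constant, and $Z$ lies in the
scheme-theoretic fibre of $X\to|L|$ over a single divisor $D$.

Assume first that $Z$ consists of two points, with lifts
$\tD=\pi^*A+\widetilde B$ and $\tD'=\pi^*A'+\widetilde B'$ in $W$. Let $r$
be the isomorphism attached to $\tD$. By \eqref{eq:tangent},
$E_{A'}\subset\Lambda_A\oplus E_A$. If $A'\not\le A$, there is a point $x$
with $E_{A+x}\subset\Lambda_A\oplus E_A$. This gives a non-zero element of
$\Lambda\cap E_{A+x}$, against \eqref{eq:poles}. By symmetry, $A=A'$.

Write $B=B_1+B_2$, where $\widetilde B$ and $\widetilde B'$ agree over $B_1$
and are conjugate over $B_2$. The supports of $B_1$ and $B_2$ are disjoint.
Both degrees are even, because $\tD$ and $\tD'$ belong to the same part $W$.
Both are non-zero, because $\tD'\neq\tD,\iota\tD$. Hence $\deg A\le1$ and,
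after replacing $\tD'$ by $\iota\tD'$ if necessary, $\deg B_1=2$.

Let $J$ be the automorphism of $E$ which is $-1$ at the points of $B_2$ and
$1$ elsewhere. The equality $T(\tD)=T(\tD')$ reads
\[
 \Lambda_A\oplus E_A=J\Lambda_A\oplus E_A .
\]
Given $\lambda\in\Lambda_A$, choose $\lambda'\in\Lambda_A$ with
$\lambda'\equiv J\lambda$ modulo $E_A$. Then $\lambda+\lambda'$ lies in
$E_{A+B_1}$, so it is zero by \eqref{eq:poles}. Consequently
$\lambda+J\lambda\in E_A$, that is, $\lambda\in E_{A+B_2}$. If $\deg A=1$,
then $\deg(A+B_2)=3$ and $\Lambda_A\neq0$, against \eqref{eq:poles}. If
$A=0$, then $\Lambda\subset E_{B_2}$, so $|L|$ has base points. This is also
impossible.

Assume now that $Z$ is a tangent vector. It lifts to a non-zero vector
$u=(u_+,-u_+)$ at a point $\tD\in W$, with $u_+\in E_A$. The differential of
$\gamma$ is the second fundamental form of the local immersion $\int\theta$,
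which we compute as follows.

For a holomorphic $1$-form $\omega$ on $\tC$, let $I_\omega$ be the sum of
its abelian integrals, a function near $\tD$ on $\tC^{(6)}$. At each point
of $\tD$ take a local coordinate $z$, and represent nearby divisors by monic
polynomials $g(z)$ close to $z^m$. Up to a constant, $I_\omega$ is the sum
of the terms $-\Res\bigl(\omega\log(g/z^m)\bigr)$. Suppose that $\omega$
vanishes on $\tD$. Then $\tD$ is a critical point of $I_\omega$, and the
Hessian there is
\[
 (u,u')\longmapsto\sum\Res(\omega uu').
\]
By Abel's theorem, the $\iota$-invariant part of $\omega$ contributes a
constant to $I_\omega|_W$. Thus $I_\omega|_W$ is an affine function of
$\int\theta$ with a critical point at $\tD$. Since $d\gamma(u)=0$, we get
\[
 \sum\Res(\omega uu')=0\qquad
 \text{for all }u'\in T_{\tD}W,\ \ \omega\in H^0(K_{\tC}-\tD).
\]
By Serre duality, for each $u'$ there is a rational function $\psi$ on $\tC$
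whose principal parts agree with $uu'$ up to poles bounded by $\tD$.

Choose a point $x\in C$ at which $u_+$ has a pole, of order $k$, and let
$a\ge k$ be the multiplicity of $x$ in $A$. Let $u'$ be
$(z^{k-a-1},-z^{k-a-1})$ at $x$ and zero elsewhere. Then $uu'$ is supported
over $x$, and on both sheets it is represented by the same Laurent
polynomial, with a pole of order $a+1$. It follows that $\psi-\iota^*\psi$
is a section of $\OO_C(D)\otimes\eta$, and so it vanishes by Lemma
\ref{lem:eta}. Thus $\psi$ is a function on $C$. Looking at the sheets
labelled $-$, we see that its poles are bounded by $A+x$, and that it has a
pole of order $a+1$ at $x$. This contradicts \eqref{eq:gonality}.
\end{proof}

\subsection{The cotangent bundle}\label{subsec:cotangent}

\begin{theorem}\label{thm:cotangent}
The cotangent bundle of $X$ is ample.
\end{theorem}

\begin{proof}
As $W\to X$ is finite and \'etale, it suffices to treat $W$. We use the
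criterion of \cite[Proposition~1]{Debarre05}. The form $\theta$ maps the
variety of tangent directions of $W$ to $\PP^5$, and $\OO(1)$ pulls back to
the tautological bundle. So $\Omega^1_W$ is ample if this map is finite.

Suppose it is not. Then there are a vector $v\ne0$ and an irreducible curve
$\Gamma\subset W$ such that $v\in T(\tD)$ for all $\tD\in\Gamma$. Put
$\Gamma'=h(\Gamma)$. Two distinct pencils span the net, so Lemma
\ref{lem:isotropic} shows that $v$ is isotropic for the whole net. In
particular, $c=q_i(v,v)$ does not depend on $i$. Put
\[
 w=Qv,\qquad a_i=q_i^{-1}(w_i,w_i),\qquad b_i=w_i(v_i).
\]

We claim that $\Gamma'$ is a line or a conic. This is clear if all members
of $\Gamma'$ pass through a node. Otherwise, a general $\ell\in\Gamma'$
contains no node. It then has an equation $t_2=zt_1+z't_0$, and it is
spanned by
\[
 P=q_1+zq_2-(1+z)q_3,\qquad M'=Q+z'(q_2-q_3).
\]
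The second identity of Lemma \ref{lem:isotropic} becomes
\[
 a_1+\frac{a_2+2b_2z'+cz'^2}{z}-\frac{a_3-2b_3z'+cz'^2}{1+z}=0,
\]
or equivalently
\[
 a_1z(1+z)+a_2(1+z)-a_3z+2b_2(1+z)z'+2b_3zz'+cz'^2=0 .
\]
This equation has degree at most two in the affine coordinates $(z,z')$ of
the dual plane. If it were trivial, we would have $c=a_1=a_2=a_3=0$, against
Lemma \ref{lem:general}(d). The claim follows.

The non-reduced divisors of $|L|$ form the dual curve of $F$, which is
irreducible of geometric genus $7$. Hence a general $D\in\Gamma'$ is
reduced. The surface $W$ has no rational curves, since $\Omega_W^1$ is
globally generated, and so neither has its \'etale quotient $X$. The image
of $\Gamma$ in $X$ is therefore not birational to $\Gamma'$. Thus over a
general $D\in\Gamma'$ there are points $\tD$ and $\tD'\neq\tD,\iota\tD$ of
$W$ with $v\in T(\tD)\cap T(\tD')$.

As in the proof of Theorem \ref{thm:canonical}, write $D=B_1+B_2$ with
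$\deg B_1=2$, and define $J$. We have $v=r(\lambda)=r(J\lambda')$ with
$\lambda,\lambda'\in\Lambda$. Then $\lambda+\lambda'\in E_{B_1}$ is zero by
\eqref{eq:poles}, so $\lambda\in E_{B_2}$. Now $\lambda$ is the principal
part of a non-constant ratio of linear forms, and both forms vanish on
$B_1$. Hence $B_1$ is the preimage of a node $p_i$.

The vector $v=r(\lambda)$ is a combination of the values of $e$ at the four
points of $B_2$. Each of these values lies in the kernel of a member of
$\ell$ different from $M(p_i)$, and $V_i$ is the kernel of $M(p_i)$. So $v$
is orthogonal to $V_i$ for every member of $\ell$. This holds for infinitely
many lines $\ell$ through the same node, hence for the whole net. Thus
$v_i=0$ and $w_i=0$. Then $c=0$, and we contradict Lemma
\ref{lem:general}(d).
\end{proof}

\subsection{Failure of infinitesimal Torelli}\label{subsec:torelli}

\begin{theorem}\label{thm:torelli}
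The map \eqref{eq:period} is not injective for $X$. Hence $X$ is a regular
surface with very ample canonical bundle and ample cotangent bundle for
which the infinitesimal Torelli theorem fails.
\end{theorem}

\begin{proof}
The space $\operatorname{Sym}^2H^0(L)$ has dimension $6$, whereas
$H^0(L^2)=H^0(K_C)$ has dimension $7$. Choose a non-zero class
\[
 \delta\in H^1(C,\OO_C)=H^0(C,K_C)^*
\]
which vanishes on all products of two sections of $L$.

Let $\mathcal N$ be the normal bundle of $|L|$ in $C^{(6)}$. The coboundary
map embeds its fibre $E/\Lambda$ at $D$ in $H^1(\OO_C)$, as the annihilator
of $H^0(K_C-D)$. If $s$ is an equation of $D$, then
$H^0(K_C-D)=s\cdot H^0(L)$. So $\delta$ belongs to every fibre, and it
defines a nowhere vanishing section of $\mathcal N$.

The smooth surface $W$ is open and closed in the scheme-theoretic preimage
of $|L|$, so its normal bundle in $\tC^{(6)}$ is $h^*\mathcal N$. The form
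$\theta$ therefore induces a map
\[
 h^*\mathcal N\longrightarrow N:=(V\otimes\OO_W)/\theta(T_W).
\]
This map is an isomorphism over the reduced divisors $D$, since there
$\theta$ is bijective on the whole tangent space of $\tC^{(6)}$. The image
$\sigma\in H^0(W,N)$ of $h^*\delta$ is thus non-zero.

Let $\iota$ act on $V$ by $-1$. Then $\theta$ is equivariant and $\sigma$ is
invariant. Descending to $X$, we obtain an exact sequence
\[
 0\longrightarrow T_X\longrightarrow V\otimes\kappa
 \longrightarrow N_X\longrightarrow0
\]
and a non-zero section $\sigma$ of $N_X$. Here $\kappa$ is the $2$-torsion
line bundle of the cover $W\to X$. It is non-trivial, for otherwise
$\Omega_X^1$ would be globally generated, whereas $q(X)=0$. Hence
$H^0(X,V\otimes\kappa)=0$, and the coboundary $\xi\in H^1(X,T_X)$ of
$\sigma$ is non-zero.

For $\alpha,\beta\in V^*$, contraction with
$\theta_\alpha\wedge\theta_\beta$ is a map $T_X\to\Omega^1_X$. It factors
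through $V\otimes\kappa$, by
\[
 v\longmapsto\alpha(v)\,\theta_\beta-\beta(v)\,\theta_\alpha .
\]
Since $\xi$ maps to zero in $H^1(X,V\otimes\kappa)$, its cup product with
$\theta_\alpha\wedge\theta_\beta$ vanishes. By Theorem \ref{thm:forms},
these forms span $H^0(X,K_X)$. Thus $\xi$ lies in the kernel of
\eqref{eq:period}. The remaining assertions are Theorems \ref{thm:forms},
\ref{thm:canonical} and \ref{thm:cotangent}.
\end{proof}

\begin{remark}
The class $\xi$ comes from a first-order deformation of the line bundle $L$.
We do not claim that it is tangent to a family with constant periods. Note
also that $\pi_1(X)$ is infinite, since $W$ is irregular.
\end{remark}

\subsection{A family with constant periods}\label{subsec:family}

Finally, we show that the period map itself can be constant on a family of
surfaces with ample cotangent bundle, if very ampleness of the canonical
bundle is not required. We use the theorem of Debarre and Izadi
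\cite{DebarreIzadi07}: on a general principally polarized abelian fourfold,
the intersection of two general translates of a theta divisor is a smooth
surface with ample cotangent bundle. The Hodge structure of these
intersections and of their quotients was studied in
\cite{KramerWeissauer,Kramer}, and we repeat the short computation that we
need.

\begin{theorem}
There is a smooth projective family of regular surfaces with ample cotangent
bundle, over a smooth connected base of dimension four, whose
Kodaira--Spencer map is everywhere injective and whose period map is
constant.
\end{theorem}

\begin{proof}
Let $(\mathsf A,\Theta)$ be a general principally polarized abelian
fourfold, with $\Theta$ symmetric. For $u$ in a dense Zariski open subset
$\mathsf U\subset\mathsf A$, the intersection
\[
 Y_u=(\Theta+u)\cap(\Theta-u)
\]
is a smooth surface with ample cotangent bundle. The involution $-1$
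exchanges the two divisors. At a fixed point on $Y_u$ they would have the
same tangent hyperplane, so $-1$ acts freely on $Y_u$. The quotient $X_u$
therefore has ample cotangent bundle as well.

From $\Theta^4=24$ we get $K_{Y_u}^2=96$ and $c_2(Y_u)=72$, so that
$\chi(\OO_{X_u})=7$. By the Lefschetz theorem, $H^1(Y_u,\CC)$ equals
$H^1(\mathsf A,\CC)$, and $H^2(\mathsf A,\CC)$ injects into $H^2(Y_u,\CC)$.
Taking invariants gives $q(X_u)=0$, and hence
$p_g(X_u)=6=h^{2,0}(\mathsf A)$. Thus $H^{2,0}(X_u)$ is the image of the
fixed space $H^{2,0}(\mathsf A)$, and the period map is constant on
$\mathsf U$.

Let $v\ne0$ be a tangent vector to $\mathsf U$ at $u$. It translates the two
divisors by $v$ and $-v$, and this defines an invariant section of the
normal bundle of $Y_u$. If the section were zero, the constant vector field
$v$ would be tangent to both divisors along $Y_u$. This is impossible,
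because a surface of general type has no non-zero vector field. Since
$H^0(Y_u,T_{\mathsf A}|_{Y_u})$ has no non-zero invariant element, the
Kodaira--Spencer class of $v$ in $H^1(X_u,T_{X_u})$ is non-zero.
\end{proof}

\end{document}
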